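\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbb I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{{\rm e}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Herman-Kluk Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a subquadratic Hamiltonian, the Herman-Kluk formula approximates the quantum propagator, in operator norm and to all orders in $\hbar$, by a superposition of Gaussians of fixed width moving with the classical flow. We give a short proof of this theorem in the generality obtained by Robert. After composition with the inverse of the exact propagator, such a superposition becomes a pseudodifferential operator whose symbol is a smooth even function of $\sqrt\hbar$. The amplitudes are then found by Taylor expansion and division. General complex quadratic phases need no additional argument. A symmetric version of the proof shows that the expansion holds for $|t|\leq\frac{1-\varepsilon}{3\delta}|\log\hbar|$, where $\delta$ bounds the Hessian of the Hamiltonian.
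\end{abstract}

\section{Introduction and Results}

We study the unitary propagator $U(t,s)$ of the Schr\"odinger equation
\begin{equation}\label{sch}
i\hbar\,\partial_t\psi=\Op_\hbar[H^\hbar(t)]\psi,\qquad 0<\hbar\leq1,
\end{equation}
in $L^2(\R^d)$. The initial time is taken to be $0$, and $\Op_\hbar$ is the Weyl quantization,
\[
\Op_\hbar[b]\psi(x)=(2\pi\hbar)^{-d}\iint \e^{\frac i\hbar(x-y)\cdot\xi}\,b\Bigl(\frac{x+y}2,\xi\Bigr)\psi(y)\,dy\,d\xi .
\]

\begin{definition}\label{def}
$\cO_m$ is the space of smooth functions on $\R^{2d}$ whose derivatives of order at least $m$ are bounded. A real symbol $H^\hbar(t,X)$, continuous in $t$, is a \emph{semiclassical subquadratic Hamiltonian} if there are real symbols $H_j(t,X)$, continuous in $t$, such that for $t$ in any compact interval and $0<\hbar\leq 1$,
\begin{align*}
&H_j(t)\ \text{ is bounded in }\cO_{(2-j)_+} &&(j\geq0),\\
&\hbar^{-n-1}\Bigl(H^\hbar(t)-\sum_{j\leq n}\hbar^jH_j(t)\Bigr)\ \text{ is bounded in }\cO_0 &&(n\geq1).
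\end{align*}
\end{definition}

Let $z_t=(q_t,p_t)=\phi^t(z)$ be the Hamiltonian trajectory of $H_0$ starting at $z=(q,p)$. Its Jacobian matrix and its action are
\[
\partial_z\phi^t=\begin{pmatrix}A_t&B_t\\C_t&D_t\end{pmatrix},\qquad
S(t,z)=\int_0^t\bigl(p_s\cdot\dot q_s-H_0(s,z_s)\bigr)ds .
\]
By Gronwall's lemma, $\phi^t$ is bounded in $\cO_1$ on compact time intervals. The Herman-Kluk phase is
\begin{equation}\label{phase1}
\Phi=S(t,z)+p_t\cdot(x-q_t)-p\cdot(y-q)+\frac i2\bigl(|x-q_t|^2+|y-q|^2\bigr).
\end{equation}
For $a\in\cO_0$ and $\psi$ in the Schwartz space $\cS=\cS(\R^d)$ we set
\begin{equation}\label{defI}
\cI_t(a)\psi(x)=(2\pi\hbar)^{-3d/2}\int_{\R^{2d}}\Bigl(\int_{\R^d}\e^{\frac i\hbar\Phi}\psi(y)\,dy\Bigr)a(z)\,dz .
\end{equation}
Our aim is a simple proof of the following theorem of Robert \cite[Theorem 1.2]{ro}.

\begin{theorem}\label{T1}
Let $H^\hbar$ be a semiclassical subquadratic Hamiltonian. There is a unique sequence of amplitudes $a_j(t)\in\cO_0$ such that, for all $T>0$ and $N\geq0$,
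\begin{equation}\label{main}
\Bigl\|U(t,0)-\cI_t\Bigl(\sum_{j\leq N}\hbar^ja_j(t)\Bigr)\Bigr\|\leq C_{T,N}\,\hbar^{N+1},
\qquad |t|\leq T,\quad 0<\hbar\leq1,
\end{equation}
in the $L^2$ operator norm. The $a_j$ are continuous in $t$ and bounded in $\cO_0$ for $|t|\leq T$. The first one is
\begin{equation}\label{a0}
a_0(t,z)={\det}^{1/2}(M_t)\,\exp\Bigl(-i\int_0^tH_1(s,z_s)\,ds\Bigr),
\end{equation}
where $M_t=A_t+D_t+i(C_t-B_t)$, the root is continuous in $t$, and $a_0(0,z)=2^{d/2}$. The amplitudes solve transport equations
\begin{equation}\label{transport}
\partial_ta_j=\Bigl(\frac12\Tr(\dot M_tM_t^{-1})-iH_1(t,z_t)\Bigr)a_j+\sum_{k<j}L_{j-k}(t)a_k,
\end{equation}
where the $L_k(t)$ are differential operators in $z$, and $a_j(0)=0$ for $j\geq1$.
\end{theorem}

The leading term goes back to Herman and Kluk \cite{hk}, and the corrections were derived formally by Kay \cite{ka}. Swart and Rousse \cite{sr} proved the theorem for Hamiltonians that are polynomial in the momentum.

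Robert also allows other Gaussians \cite[Theorem 1.3]{ro}. Let $\Gamma$ and $\Theta=\Theta(t,z)$ be complex symmetric matrices, with $\Gamma$ constant and $\Im\Gamma>0$. Suppose that $\Theta$ is continuous in $t$ and that, on each compact time interval, it is bounded in $\cO_0$ and $\Im\Theta\geq c>0$. Replace the last term of \eqref{phase1} by
\begin{equation}\label{phase2}
\frac12\Bigl(\Theta(x-q_t)\cdot(x-q_t)-\overline\Gamma(y-q)\cdot(y-q)\Bigr).
\end{equation}
The choice $\Theta=\Gamma=i\1$ gives back \eqref{phase1}.

\begin{theorem}\label{T2}
With the phase \eqref{phase2}, estimate \eqref{main} again holds for a unique sequence $a_j(t)\in\cO_0$, continuous in $t$ and bounded in $\cO_0$ for $|t|\leq T$. The leading amplitude is \eqref{a0} with
\begin{equation}\label{M}
M_t=i\bigl(C_t+D_t\overline\Gamma-\Theta(A_t+B_t\overline\Gamma)\bigr).
\end{equation}
Here $\Re M_0>0$, and the root is continued in $t$ from the product of the principal roots of the eigenvalues of $M_0$.
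\end{theorem}

\begin{remark}
We have corrected some misprints of the 2009 preprint of \cite{ro}. It has $B_t-C_t$ in the statement of the first theorem, although its proof gives $C_t-B_t$, as do \cite{sr,flr}. In the second theorem it has an extra factor $2^{d/2}$ and omits $H_1$. Boundedness of $\Theta$ itself is not listed there, but it is necessary for $a_0$ to be bounded.
\end{remark}

The proofs known to us follow two routes. In \cite{sr,ro}, and in the first order proof of Lasser and Lubich \cite[Section 5]{ll}, one inserts $\cI_t(a)$ into \eqref{sch}. In the approach of Fermanian Kammerer, Lasser and Robert \cite[Section 5]{flr}, which is the closest to ours, one propagates each Gaussian forward and then converts the resulting ``thawed'' Gaussians into frozen ones. Both routes rest on a calculus for the integrals \eqref{defI} with $x$-dependent amplitudes. One proves $L^2$ bounds for them, shows that $M_t$ is invertible, integrates by parts in $z$ to trade powers of $x-q_t$ for powers of $\hbar$, and recognizes the prefactor through a trace identity. In \cite{ro}, Theorem \ref{T2} takes a further deformation of the phase.

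None of these steps occurs below. We propagate each frozen Gaussian \emph{backward} to time $0$ with the exact dynamics. The action then cancels, both Gaussians sit at the same point $z$, and we obtain
\[
U(0,t)\,\cI_t(a)=\Op_\hbar\bigl[P_0a+\hbar P_1a+\cdots\bigr].
\]
The $P_j$ are differential operators, and $P_0$ is the scalar product of two Gaussians, which never vanishes. We make the symbol equal to $1$ by repeated division by $P_0$. In particular $a_0=1/P_0$.

The ingredients are classical. The frame moving with a trajectory comes from Hepp \cite{he}; see also \cite{ha,cr}. The Weyl symbol of a superposition of coherent state projectors is a convolution with a Wigner function \cite{fo,cg}, and we use this with a window depending on the base point. The reciprocal of a Gaussian overlap appears as a normalizing factor in Daubechies' quantization of linear canonical maps \cite{da} and in Zelditch's Toeplitz quantization of contact transformations \cite{ze}. What we have not found elsewhere is their combination into a proof of Theorems \ref{T1} and \ref{T2}.

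That proof occupies Sections 2 and 3. Section 4 is not needed for it, and applies the same idea to large times.

\begin{theorem}\label{T3}
Suppose that the bounds of Definition \ref{def} are uniform in $t\in\R$, and let $\delta>0$ satisfy $\|\partial_X^2H_0(t,X)\|\leq\delta$ everywhere. For the phase \eqref{phase1} and all $t$, $z$,
\begin{equation}\label{amp}
|\partial_z^\gamma a_j(t,z)|\leq C_{j,\gamma}\,|\det M_t|^{1/2}\,\e^{3\delta|t|(j+|\gamma|/2)} .
\end{equation}
If $0<\varepsilon<1$ and $|t|\leq\frac{1-\varepsilon}{3\delta}|\log\hbar|$, the left side of \eqref{main} is at most
\begin{equation}\label{ehr}
C_{N,\varepsilon}\bigl(\hbar\,\e^{3\delta|t|}\bigr)^{N+1}\leq C_{N,\varepsilon}\,\hbar^{\varepsilon(N+1)} .
\end{equation}
\end{theorem}

The time scale in \cite{ro} has $4\delta$ in place of $3\delta$. The amplitude bound stated there differs from \eqref{amp}; see Remark \ref{last}.

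\section{Coherent States and the Moving Frame}

\subsection{Standard facts}

We use three textbook facts \cite{fo,zw}. Write $Y=(y,\eta)$, $\langle Y\rangle=(1+|Y|^2)^{1/2}$, $\hat b=\Op_1[b]$, $\langle u,v\rangle=\int u\bar v$ and $J=\bigl(\begin{smallmatrix}0&\1\\-\1&0\end{smallmatrix}\bigr)$. Let $E_kf$ be the vector of all functions $\hat Y_{i_1}\cdots\hat Y_{i_k}f$. The norms $\|f\|_k=\sum_{l\leq k}\|E_lf\|_{L^2}$ define the topology of $\cS$.

\medskip\noindent
{\bf (a) The Calder\'on-Vaillancourt theorem.} With constants depending only on $d$,
\begin{equation}\label{CV}
\|\Op_\hbar[b]\|\leq C\sum_{|\alpha|\leq c_d}\hbar^{|\alpha|/2}\|\partial^\alpha b\|_\infty .
\end{equation}
The products $\hat Y\hat b$ and $\hat b\hat Y$ have symbols $Yb\pm\frac i2J\nabla b$. If $b$ and all its derivatives are $O(\langle Y\rangle^m)$, then $b=\sum_{|\alpha|\leq m}b_\alpha Y^\alpha$ with $b_\alpha\in\cO_0$, and so
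\begin{equation}\label{weight}
\|\hat bf\|_k\leq C\|f\|_{k+m}.
\end{equation}

\noindent
{\bf (b) Wigner functions.} The operator $\psi\mapsto\langle\psi,v\rangle u$ equals $(2\pi)^d\Op_1[W(u,v)]$, where
\[
W(u,v)(y,\eta)=(2\pi)^{-d}\int\e^{-i\eta\cdot x}\,u(y+x/2)\,\overline{v(y-x/2)}\,dx .
\]
The map $W$ is continuous from $\cS\times\cS$ to $\cS(\R^{2d})$, and $\int b\,W(u,v)\,dY=\langle\hat bu,v\rangle$.

\medskip\noindent
{\bf (c) Gaussians.} Put $g_\Gamma(y)=(2\pi)^{-d/4}\e^{i\Gamma y\cdot y/2}$. With this normalization,
\begin{equation}\label{overlap}
\langle g_\Theta,g_\Gamma\rangle={\det}^{-1/2}\bigl(i(\overline\Gamma-\Theta)\bigr).
\end{equation}
Consider a real time-dependent quadratic form with Hamiltonian flow $\bigl(\begin{smallmatrix}A_t&B_t\\C_t&D_t\end{smallmatrix}\bigr)$. Its quantum propagator, for $\hbar=1$, sends $g_\Gamma$ to
\begin{equation}\label{gauss}
{\det}^{-1/2}(A_t+B_t\Gamma)\,g_{\Gamma_t},\qquad\Gamma_t=(C_t+D_t\Gamma)(A_t+B_t\Gamma)^{-1},
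\end{equation}
where $\Im\Gamma_t>0$ and the root is continuous in $t$. Conjugation by this propagator acts on Weyl symbols by a linear change of variables.

\medskip
We also recall that the propagator of a real subquadratic symbol preserves $\cS$, and that it is strongly $C^1$ on $\cS$ in both time variables (see \cite{mr} and the footnote below).

\subsection{The moving frame}

Fix $N$ and $n\geq N+1$. By Duhamel's formula and \eqref{CV}, replacing $H^\hbar$ by $\sum_{k\leq n}\hbar^kH_k$ changes $U(t,0)$ by $O(|t|\hbar^{N+1})$ in norm. It does not change $\cI_t$. \emph{From now on $H^\hbar$ is this finite sum.}

Set $h=\sqrt\hbar$ and define unitary operators
\[
\cT_zf(x)=h^{-d/2}\,\e^{\frac i\hbar p\cdot(x-q)}f\Bigl(\frac{x-q}h\Bigr).
\]
They satisfy
\begin{equation}\label{cov}
\cT_z^{-1}\Op_\hbar[b]\,\cT_z=\Op_1[b(z+h\,\cdot)],
\end{equation}
and for the general phase \eqref{phase2}, definition \eqref{defI} reads
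\begin{equation}\label{super}
\cI_t(a)\psi=(2\pi\hbar)^{-d}\int a(z)\,\langle\psi,\cT_zg_\Gamma\rangle\,\e^{\frac i\hbar S(t,z)}\cT_{z_t}g_{\Theta(t,z)}\,dz .
\end{equation}
The integral converges absolutely in $L^2$, since $\langle\psi,\cT_zg_\Gamma\rangle$ decays rapidly in $z$.

Seen from the trajectory $z_t$, the Hamiltonian is
\begin{align}
K(t,z,h;Y)&=h^{-2}\bigl(H^\hbar(t,z_t+hY)-H_0(t,z_t)-hY\cdot\nabla H_0(t,z_t)\bigr)\notag\\
&=\int_0^1(1-\theta)\,\partial^2H_0(t,z_t+\theta hY)Y\cdot Y\,d\theta
+\sum_{k=1}^nh^{2k-2}H_k(t,z_t+hY).\label{K}
\end{align}
The second line is smooth in $h$ through $h=0$, and we use it for all $h\in[-1,1]$. Let $V(t,s)=V_{z,h}(t,s)$ be the propagator of $i\partial_tf=\hat K(t)f$.

\begin{lemma}\label{frame}
For $h=\sqrt\hbar$,
\[
U(s,t)\,\e^{\frac i\hbar S(t,z)}\cT_{z_t}=\e^{\frac i\hbar S(s,z)}\cT_{z_s}V(s,t).
\]
\end{lemma}

\begin{proof}
For fixed $f\in\cS$, differentiation gives
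\[
i\hbar\,\partial_s\bigl(\e^{\frac i\hbar S}\cT_{z_s}f\bigr)
=\e^{\frac i\hbar S}\cT_{z_s}\bigl(p_s\cdot\dot q_s-\dot S-h\,\dot p_s\cdot y-ih\,\dot q_s\cdot\partial_y\bigr)f .
\]
By Hamilton's equations the last bracket is $H_0(s,z_s)+h\hat Y\cdot\nabla H_0(s,z_s)$. By \eqref{cov} and the definition of $K$, both sides of the identity, applied to $f$, therefore solve \eqref{sch} in the variable $s$. They agree at $s=t$.
\end{proof}

\begin{lemma}\label{smooth}
For $f\in\cS$, the map $\lambda=(z,h)\mapsto V_\lambda(s,t)f$ is smooth from $\R^{2d}\times[-1,1]$ to $\cS$. For $|s|,|t|\leq T$, uniformly in $\lambda$,
\begin{equation}\label{energy}
\|\partial_\lambda^\beta V_\lambda(s,t)f\|_k\leq C_{T,k,\beta}\|f\|_{k+3|\beta|}.
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{K} we read, for every $\alpha$,
\begin{equation}\label{Kbd}
|\partial_Y^\alpha\nabla_YK|\leq C\langle Y\rangle,\qquad
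|\partial_Y^\alpha\partial_h^j\partial_z^\gamma K|\leq C\langle Y\rangle^{2+j}\quad\text{if }j+|\gamma|\geq1 .
\end{equation}
Since $[\hat Y,\hat K]=iJ\,\widehat{\nabla_YK}$, the first bound and \eqref{weight} give $\|[E_k,\hat K]f\|\leq C\|f\|_k$. As $\hat K$ is symmetric, Gronwall's lemma yields \eqref{energy} for $\beta=0$.\footnote{This estimate also constructs the propagator of any real subquadratic $K$ that is continuous in $t$. Put $K_R=\chi(Y/R)K$, with $\chi\in C_0^\infty$ real and equal to $1$ near $0$. Then $\hat K_R(t)$ is bounded and norm continuous for each norm $\|\cdot\|_k$. Its propagator satisfies the estimate uniformly in $R\geq1$. It converges on $\cS$ as $R\to\infty$ by Duhamel's formula, because $\|(\hat K_R-\hat K)f\|_k\leq CR^{-1}\|f\|_{k+3}$.}

Next, Duhamel's formula gives
\[
V_{\lambda'}(s,t)-V_\lambda(s,t)=-i\int_t^sV_{\lambda'}(s,\tau)\bigl(\hat K_{\lambda'}(\tau)-\hat K_\lambda(\tau)\bigr)V_\lambda(\tau,t)\,d\tau .
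\]
By the second bound in \eqref{Kbd}, $\|(V_{\lambda'}-V_\lambda)f\|_k\leq C|\lambda'-\lambda|\,\|f\|_{k+3}$. We may thus pass to the limit in the difference quotients:
\begin{equation}\label{dV}
\partial_\lambda V(s,t)=-i\int_t^sV(s,\tau)\,\partial_\lambda\hat K(\tau)\,V(\tau,t)\,d\tau .
\end{equation}
Each factor on the right can be differentiated again. By induction, $\partial_\lambda^\beta V$ is a finite sum of iterated integrals of products of propagators $V$ and of operators $\partial_\lambda^{\beta_i}\hat K$, with $\beta_i\neq0$ and $\sum\beta_i=\beta$. The factor $\partial_\lambda^{\beta_i}\hat K$ raises the index of the norm by at most $2+|\beta_i|\leq3|\beta_i|$.
\end{proof}

\section{Proof of Theorem \ref{T1} and Theorem \ref{T2}}

We prove the two theorems together. All bounds in this section are uniform for $|t|\leq T$.

\subsection{An exact formula}

Propagate the frozen Gaussian backward:
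\[
u(z,h)=V_{z,h}(0,t)\,g_{\Theta(t,z)} .
\]
For $a\in\cO_0$, $X\in\R^{2d}$ and $|h|\leq1$, define
\begin{equation}\label{sigma}
\sigma[a](X,h)=\int_{\R^{2d}}a(X-hY)\,W\bigl(u(X-hY,h),g_\Gamma\bigr)(Y)\,dY .
\end{equation}

\begin{proposition}\label{key}
The function $\sigma[a]$ is smooth in $(X,h)$, bounded with all its derivatives, and even in $h$. Moreover
\begin{equation}\label{exact}
\boxed{\,U(0,t)\,\cI_t(a)=\Op_\hbar\bigl[\sigma[a](\cdot,\sqrt\hbar)\bigr].}
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{smooth} and the assumptions on $\Theta$, each derivative of $u$ in $(z,h)$ stays in a bounded subset of $\cS$. Hence each $(X,h)$-derivative of the integrand in \eqref{sigma} decays rapidly in $Y$, uniformly in $(X,h)$. This gives smoothness and the bounds.

The symbol \eqref{K} is invariant under $(h,Y)\mapsto(-h,-Y)$ and $g_\Theta$ is even, so $u(z,-h)(y)=u(z,h)(-y)$. Since $g_\Gamma$ is even too,
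\[
W(u(z,-h),g_\Gamma)(Y)=W(u(z,h),g_\Gamma)(-Y).
\]
The substitution $Y\mapsto-Y$ in \eqref{sigma} shows that $\sigma[a]$ is even in $h$.

Finally, let $h=\sqrt\hbar$. By \eqref{super} and Lemma \ref{frame},
\[
U(0,t)\,\cI_t(a)\psi=(2\pi\hbar)^{-d}\int a(z)\,\langle\psi,\cT_zg_\Gamma\rangle\,\cT_zu(z,h)\,dz .
\]
By (b) and \eqref{cov}, the operator $\psi\mapsto\langle\psi,\cT_zg_\Gamma\rangle\cT_zu$ has $\hbar$-Weyl symbol $(2\pi)^dW(u,g_\Gamma)\bigl(\frac{X-z}h\bigr)$. Integrating these symbols in $z$ and setting $z=X-hY$ gives \eqref{exact}. The integration commutes with quantization by Fubini's theorem, since a matrix element between two Schwartz functions is the integral of the symbol against a Schwartz function.
\end{proof}

\subsection{Amplitudes and error estimate}

Since $\sigma[a]$ is even in $h$, Taylor's formula gives, for every $m\geq0$,
\begin{equation}\label{taylor}
\sigma[a](\cdot,\sqrt\hbar)=\sum_{j\leq m}\hbar^jP_ja+O(\hbar^{m+1})\quad\text{in }\cO_0,
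\end{equation}
where
\begin{equation}\label{Pj}
P_ja(z)=\frac1{(2j)!}\int(\partial_h-Y\cdot\partial_z)^{2j}\Bigl[a(z)\,W\bigl(u(z,h),g_\Gamma\bigr)(Y)\Bigr]\Big|_{h=0}dY .
\end{equation}
Thus $P_j$ is a differential operator with coefficients bounded in $\cO_0$. It does not depend on the truncation order $n\geq j+1$, because $H_k$ enters \eqref{K} with the factor $h^{2k-2}$.

By (b), $P_0$ is multiplication by the function
\[
P_0(z)=\langle u(z,0),g_\Gamma\rangle=\langle g_\Theta,V_{z,0}(t,0)g_\Gamma\rangle .
\]
At $h=0$ we have $K=\frac12\partial^2H_0(t,z_t)Y\cdot Y+H_1(t,z_t)$, and the flow of the quadratic part is $\partial_z\phi^t$. So \eqref{gauss} and \eqref{overlap} give
\begin{align*}
P_0&=\e^{i\int_0^tH_1(s,z_s)ds}\,{\det}^{-1/2}\bigl(i(\overline{\Gamma_t}-\Theta)\bigr)\,{\det}^{-1/2}(A_t+B_t\overline\Gamma)\\
&=\e^{i\int_0^tH_1(s,z_s)ds}\,{\det}^{-1/2}(M_t),
\end{align*}
with $M_t$ as in \eqref{M}. Since $M_t$ is bounded, $|P_0|$ is bounded below, and $1/P_0$ is bounded in $\cO_0$. Define
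\begin{equation}\label{rec}
a_0=\frac1{P_0},\qquad a_j=-\frac1{P_0}\sum_{k<j}P_{j-k}\,a_k\quad(j\geq1).
\end{equation}
These amplitudes are bounded in $\cO_0$, and $a_0$ is \eqref{a0}. For $a=\sum_{j\leq N}\hbar^ja_j$, equations \eqref{taylor} and \eqref{rec} give $\sigma[a](\cdot,\sqrt\hbar)=1+O(\hbar^{N+1})$ in $\cO_0$. By unitarity, \eqref{exact} and \eqref{CV},
\[
\|U(t,0)-\cI_t(a)\|=\bigl\|\Op_\hbar\bigl[1-\sigma[a](\cdot,\sqrt\hbar)\bigr]\bigr\|\leq C_{T,N}\,\hbar^{N+1}.
\]
This is \eqref{main}.

\subsection{Uniqueness and dependence on time}

Fix $t$, and suppose that $\|\cI_t(\sum_{j\leq N}\hbar^jc_j)\|=O(\hbar^{N+1})$ with $c_j\in\cO_0$. If $c_k$ were the first nonzero term, \eqref{exact} and \eqref{taylor} would give $\|\Op_\hbar[P_0c_k]\|=O(\hbar)$. But by \eqref{cov} and (b),
\[
\langle\Op_\hbar[P_0c_k]\cT_zg_\Gamma,\cT_zg_\Gamma\rangle\longrightarrow P_0(z)c_k(z)\|g_\Gamma\|^2\qquad(\hbar\to0),
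\]
so $c_k=0$. This proves uniqueness. In particular \eqref{rec} produces the same amplitudes as the earlier constructions.

The function $u$ is continuous in $t$ with values in $\cS$. So are its $(z,h)$-derivatives, which by \eqref{energy} are uniform limits of difference quotients. By \eqref{Pj} and \eqref{rec}, the $a_j$ and their $z$-derivatives are continuous in $t$. This completes the proof of Theorem \ref{T2}.

If $\Theta$ is $C^1$ in $t$ with values in $C^\infty(\R^{2d})$, the same argument applies, locally in $z$, to $\partial_tu=V(0,t)(i\hat K(t)+\partial_t)g_\Theta$. The coefficients of the $P_j$, and the $a_j$, are then $C^1$ in $t$. The formal series $P=\sum\hbar^jP_j$ is invertible and $a=\sum\hbar^ja_j$ satisfies $Pa=1$. Hence
\[
\partial_ta=La,\qquad L=-P^{-1}\partial_tP=\sum_j\hbar^jL_j .
\]
Since $L_0=\partial_ta_0/a_0$, this is \eqref{transport}. For constant $\Theta$ and $t=0$, both $u$ and $a_0$ are independent of $(z,h)$. Then $\sigma[a_0]=1$, and $a_j(0)=0$ for $j\geq1$. Theorem \ref{T1} is proved. \qed

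\section{Large Times. Proof of Theorem \ref{T3}}

We now let the two Gaussians meet halfway. Using both directions of time to double an Ehrenfest time is a familiar device; see for instance \cite{fnd}. We take $t\geq0$, the other case being symmetric, and put
\[
r=t/2,\qquad\nu=\e^{\delta r},\qquad g=g_{i\1}.
\]
Constants in this section are independent of $t$. Label the trajectories by their midpoint $w=z_r$, and set
\[
u(w,h)=V(r,t)g,\qquad v(w,h)=V(r,0)g .
\]
Apply Lemma \ref{frame} to both Gaussians in \eqref{super}. The two factors $\e^{\pm iS(r,z)/\hbar}$ cancel and $dz=dw$, so the proof of Proposition \ref{key} gives
\begin{gather}
U(r,t)\,\cI_t(b\circ\phi^r)\,U(0,r)=\Op_\hbar\bigl[\tilde\sigma[b](\cdot,\sqrt\hbar)\bigr],\label{exact2}\\
\tilde\sigma[b](X,h)=\int\Bigl[b(w)\,W\bigl(u(w,h),v(w,h)\bigr)(Y)\Bigr]_{w=X-hY}dY .\notag
\end{gather}
Again $\tilde\sigma[b]$ is even in $h$. Write $\tilde P_jb$ for its Taylor coefficient of order $2j$. Then $\tilde P_0=\langle u,v\rangle|_{h=0}$ is the function $P_0$ expressed in the variable $w$. Define $b_j$ by \eqref{rec} with $\tilde P_j$ in place of $P_j$. For fixed $t$ the amplitudes $b_j\circ\phi^r$ satisfy \eqref{main}, so $a_j=b_j\circ\phi^r$ by uniqueness. It remains to count powers of $\nu$.

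\begin{lemma}\label{growth}
For $|h|\leq\nu^{-3}$,
\[
\|\partial_h^j\partial_w^\gamma u\|_k+\|\partial_h^j\partial_w^\gamma v\|_k\leq C_{k,j,\gamma}\,\nu^{k+3j+2|\gamma|}.
\]
\end{lemma}

\begin{proof}
We first sharpen the energy estimate. Up to a term bounded in $\cO_0$,
\[
\nabla_YK=G(Y)Y,\qquad G(Y)=\int_0^1\partial^2H_0(s,z_s+\theta hY)\,d\theta .
\]
The anti-Wick quantization of the matrix $G$ has norm at most $\sup\|G\|\leq\delta$. Its Weyl symbol is $G*\pi^{-d}\e^{-|\cdot|^2}$ \cite{fo}, which is $G+O(|h|)$ in $\cO_0$. Hence $\|\hat G\|\leq\delta+C|h|$. The commutator $[E_k,\hat K]$ is a sum of $k$ terms, one for each factor $\hat Y$. Moving $\hat G$ to the left in each of them, we obtain
\[
\|[E_k,\hat K]f\|\leq k(\delta+C|h|)\|E_kf\|+C_k\|f\|_{k-1}.
\]
Since $|h|t$ is bounded, Gronwall's lemma and induction on $k$ give
\begin{equation}\label{sharp}
\|V(s,\tau)f\|_k\leq C_k\,\e^{k\delta|s-\tau|}\|f\|_k,\qquad s,\tau\in[0,t].
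\end{equation}
The same induction, applied to the differentiated Hamilton equations, gives $|\partial_w^\gamma z_s|\leq C_\gamma\e^{\delta|\gamma||s-r|}$ for $\gamma\neq0$. So the second bound in \eqref{Kbd} becomes
\begin{equation}\label{Kbd2}
|\partial_Y^\alpha\partial_h^j\partial_w^\gamma K(s)|\leq C\e^{\delta|\gamma||s-r|}\langle Y\rangle^{2+j},\qquad j+|\gamma|\geq1 .
\end{equation}

Let $v_s=V(s,0)g$ for $0\leq s\leq r$. We claim that, for all $k$,
\begin{equation}\label{claim}
\|\partial_h^j\partial_w^\gamma v_s\|_k\leq C\nu^{|\gamma|}\e^{\delta s(k+3j+|\gamma|)}.
\end{equation}
We argue by induction on $j+|\gamma|$, starting from \eqref{sharp}. If $j+|\gamma|\geq1$, then $\partial_h^j\partial_w^\gamma v_s$ vanishes at $s=0$. Its image under $i\partial_s-\hat K$ is a linear combination of the terms
\[
(\partial_h^{j'}\partial_w^{\gamma'}\hat K)\,\partial_h^{j-j'}\partial_w^{\gamma-\gamma'}v_s,\qquad j'+|\gamma'|\geq1 .
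\]
By \eqref{Kbd2} and the induction hypothesis, the $k$-th norm of such a term is at most $C\nu^{|\gamma|}\e^{\delta sm}$, where
\[
m=k+3j+|\gamma|+2-2(j'+|\gamma'|)\leq k+3j+|\gamma| .
\]
Duhamel's formula and \eqref{sharp} now give \eqref{claim}. No factor $s$ appears, because $3j+|\gamma|>0$. Taking $s=r$ proves the bound for $v$. The bound for $u$ follows in the same way from $V(t-s,t)g$.
\end{proof}

The overlap $\tilde P_0$ can be exponentially small. The next lemma lets us divide by it without loss.

\begin{lemma}\label{wick}
For $i=1,2$, let $f_i(y)=c_i\e^{-Z_iy\cdot y/2}$ with $c_i\neq0$, $Z_i$ symmetric and $\Re Z_i>0$, and let $Q_i$ be a polynomial of degree at most $m$. Then
\[
|\langle Q_1f_1,Q_2f_2\rangle|\leq C_{d,m}\,\frac{\|Q_1f_1\|}{\|f_1\|}\,\frac{\|Q_2f_2\|}{\|f_2\|}\,|\langle f_1,f_2\rangle| .
\]
\end{lemma}

\begin{proof}
Put $R_i=\Re Z_i$, $R=R_1+R_2$ and $Z=Z_1+\overline{Z_2}$. Write $Q_i$ as a polynomial in $R_i^{1/2}y$. By equivalence of norms in finite dimension, its coefficients are bounded by $C_{d,m}\|Q_if_i\|/\|f_i\|$. It therefore suffices to bound the moments of $(R_1^{1/2}y,R_2^{1/2}y)$ for the complex measure $f_1\bar f_2\,dy/\langle f_1,f_2\rangle$. This measure has Laplace transform $\e^{Z^{-1}\xi\cdot\xi/2}$, so the moments are universal polynomials in the entries of the matrices $R_i^{1/2}Z^{-1}R_j^{1/2}$. These matrices have norm at most $1$, because $R_i\leq R$ and $Z=R^{1/2}(\1+iF)R^{1/2}$ with $F$ real symmetric.
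\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Leibniz's rule, $\partial_X^\gamma\partial_h^m\tilde\sigma[b]$ is a linear combination of integrals
\begin{equation}\label{terms}
\int Y^\alpha\Bigl[\partial^{\gamma_0}b\;W\bigl(\partial_h^{j_1}\partial_w^{\gamma_1}u,\partial_h^{j_2}\partial_w^{\gamma_2}v\bigr)(Y)\Bigr]_{w=X-hY}dY,
\end{equation}
with $|\alpha|+j_1+j_2=m$ and $\gamma_0+\gamma_1+\gamma_2=\gamma+\alpha$. Note that
\begin{equation}\label{count}
|\alpha|+3(j_1+j_2)+2|\gamma_0+\gamma_1+\gamma_2|=3m+2|\gamma| .
\end{equation}

\emph{Amplitudes.} At $h=0$, the functions $u$ and $v$ are Gaussians of norm $\|g\|$, and the derivatives of $K$ in $(w,h)$ are polynomials in $Y$. By \eqref{dV} and (c), each derivative of $u$ or $v$ at $h=0$ is thus the same Gaussian times a polynomial, of degree at most three times the order of the derivative. The integral \eqref{terms} equals
\[
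\partial^{\gamma_0}b\;\bigl\langle\Op_1[Y^\alpha]\partial_h^{j_1}\partial_w^{\gamma_1}u,\ \partial_h^{j_2}\partial_w^{\gamma_2}v\bigr\rangle,
\]
and we bound it by Lemmas \ref{wick} and \ref{growth}. Using \eqref{count}, we find at each point
\begin{equation}\label{rel}
|\partial^\gamma(\tilde P_jb)|\leq C\,|\tilde P_0|\,\nu^{6j+2|\gamma|}\max_{|\beta|\leq2j+|\gamma|}\nu^{-2|\beta|}|\partial^\beta b| .
\end{equation}
The case $j=0$, $b=1$ gives $|\partial^\gamma\tilde P_0|\leq C|\tilde P_0|\nu^{2|\gamma|}$, hence $|\partial^\gamma b_0|\leq C|b_0|\nu^{2|\gamma|}$. Induction in \eqref{rec} then yields
\begin{equation}\label{bj}
|\partial^\gamma b_j|\leq C|b_0|\,\nu^{6j+2|\gamma|},\qquad
|\partial^\gamma(\tilde P_kb_j)|\leq C\nu^{6(j+k)+2|\gamma|}.
\end{equation}
Since $|\partial^\gamma\phi^r|\leq C\nu^{|\gamma|}$ for $\gamma\neq0$, the chain rule gives $|\partial_z^\gamma a_j|\leq C|a_0|\nu^{6j+3|\gamma|}$. This is \eqref{amp}.

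\emph{Error.} We have $|W(f_1,f_2)|\leq\pi^{-d}\|f_1\|\|f_2\|$ and $2YW(f_1,f_2)=W(\hat Yf_1,f_2)+W(f_1,\hat Yf_2)$. Therefore
\[
\langle Y\rangle^k|W(f_1,f_2)(Y)|\leq C\sum_{k_1+k_2=k}\|f_1\|_{k_1}\|f_2\|_{k_2}.
\]
Use this in \eqref{terms} with $k=|\alpha|+2d+1$, and recall that $|b_0|=|\det M_t|^{1/2}\leq C\nu^d$. Lemma \ref{growth}, \eqref{count} and \eqref{bj} give
\begin{equation}\label{crude}
|\partial_X^\gamma\partial_h^m\tilde\sigma[b_j]|\leq C\nu^{3d+1+6j+3m+2|\gamma|},\qquad|h|\leq\nu^{-3}.
\end{equation}
Put $\kappa=\hbar\nu^6=\hbar\e^{3\delta t}$. The assumption on $t$ means $\kappa\leq\hbar^\varepsilon$, so $\sqrt\hbar\leq\nu^{-3}$. Let $b=\sum_{j\leq N}\hbar^jb_j$ and $\ell>N$. Expanding each $\tilde\sigma[b_j]$ with a remainder of order $2(\ell-j)$ in $h$, we get
\[
\tilde\sigma[b](\cdot,\sqrt\hbar)-1=\sum_{N<m<\ell}\hbar^m\sum_{j\leq N}\tilde P_{m-j}b_j+\rho,
\qquad|\partial^\gamma\rho|\leq C\kappa^\ell\nu^{3d+1+2|\gamma|}.
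\]
As $\sqrt\hbar\,\nu^2\leq1$, estimates \eqref{CV} and \eqref{bj} bound the norm of the corresponding operator by $C(\kappa^{N+1}+\kappa^\ell\nu^{3d+1})$. Choose $\ell$ with $6\varepsilon(\ell-N-1)\geq3d+1$. Since $\nu\leq\hbar^{-1/6}$, the second term is then at most the first. By \eqref{exact2} and unitarity, $\|U(t,0)-\cI_t(b\circ\phi^r)\|\leq C\kappa^{N+1}$. The error $O(t\hbar^{N+1})$ made in truncating $H^\hbar$ obeys the same bound, and \eqref{ehr} follows.
\end{proof}

\begin{remark}\label{last}
Robert \cite[Theorem 1.4]{ro} states an amplitude bound with the factor $\mu^{4j+|\gamma|}$, where $\mu(t)$ is a general growth rate for the flow. We treat only $\mu=\e^{\delta|t|}$ and obtain $\mu^{3j+3|\gamma|/2}$, which is better in $j$ and worse in $\gamma$. The exponent $3/2$ cannot be lowered if the constants are to depend only on the bounds for $H$.

To see this, take $d=1$ and $H=\chi_1(t)qp+\chi_2(t)\sin q$, with continuous $\chi_i$ of disjoint supports and $|\chi_i|\leq1$, so that $\delta=1$. Let $\chi_1$ act first with integral $\tau$, then $\chi_2$ with integral $1$, then $\chi_1$ with integral $-\tau$. This can be done in time $t=2\tau+O(1)$, and
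\[
\phi^t(q,p)=\bigl(q,\ p-\e^\tau\cos(\e^\tau q)\bigr),\qquad a_0^2=2+i\e^{2\tau}\sin(\e^\tau q).
\]
At $q=0$ we find $|\partial_qa_0|=\frac14\e^{3\tau}|a_0|$, and $\e^{3\tau}$ is of order $\mu^{3/2}$.
\end{remark}

\end{document}
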